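\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\braket}[2]{\langle #1\vert #2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Optimal single-shot feedback for a\\ semi-autonomous quantum eigensolver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvectors of an unknown interaction can be learned by sending a probe
through it, measuring once, and updating the probe. Here we determine how many
such iterations are needed. For an arbitrary black-box unitary in dimension $d$,
we give a feedback protocol that finds $k$ orthonormal approximate eigenvectors,
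each with residual at most $\eps$, in $O(kd/\eps^2)$ iterations. It needs no
spectral gap, ancilla, inverse or controlled evolution. For one eigenvector, this
saves a factor $d$ over single-shot process tomography. We prove a matching lower
bound for all adaptive single-shot protocols and all $1\le k\le d$. We also prove
that a quantum computer with coherent forward access to the black box needs
$\Omega(\min\{kd/\eps^2,\sqrt{kd^3}/\eps\})$ calls. Hence the feedback protocol is
optimal among all such algorithms when $k\le\eps^2d$. For $k=1$ we attain the
coherent bound at every precision, up to powers of $\log(1/\eps)$. The same lower
bound proves a conjecture of Chen on inverse-free state estimation.
\end{abstract}

\section{Introduction}

One branch of quantum machine learning studies devices that learn from
interaction. An agent probes an unknown environment and adjusts its next action
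according to the outcome. Albarr\'an-Arriagada, Retamal, Solano and Lamata
\cite{ARSL} applied this reinforcement learning scheme to the eigenvector
problem. Their environment is a black box that applies
$U=e^{-i\tau\hat{\mathcal O}_E}$, where $\hat{\mathcal O}_E$ is an unknown
Hermitian operator. Each iteration uses the box once and makes one measurement.
The agent is rewarded if its state is found unchanged. Otherwise it is punished
and randomly rotated. Their simulations give fidelities above $98\%$ within 300
iterations for one qubit, and above $89\%$ in about 8000 iterations for two.

That protocol has since been run on hardware \cite{Pan}, studied under
dissipation \cite{OLMC}, and extended to systems of six qubits \cite{OCL}. The
evidence in these works is numerical or experimental. We know of no bound on the
number of iterations that it requires.

To state such bounds, we define the \emph{residual} of a unit vector
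$\phi\in\C^d$ by
\begin{equation}
\R(\phi)=\min_{\lambda\in\C}\|U\phi-\lambda\phi\|
=\sqrt{1-|\bra\phi U\ket\phi|^2},
\end{equation}
and call $\phi$ an \emph{$\eps$-eigenvector} if $\R(\phi)\le\eps$. Thus $\R^2$ is
the punishment probability of Ref.~\cite{ARSL}. The task is to output classical
descriptions of $k$ orthonormal $\eps$-eigenvectors. A protocol is
\emph{single-shot} if each iteration prepares a state, applies $U$ once and
measures, and only classical data pass between iterations. A \emph{coherent}
algorithm is any quantum algorithm that calls $U$ but not $U^\dagger$.

Rigorous guarantees for this task come from process tomography. Haah, Kothari,
O'Donnell and Tang \cite{HKOT} estimate all of $U$ with $O(d^2/\eps^2)$ single
shots or $O(d^2/\eps)$ coherent calls, and the estimate can then be diagonalized.
These are the best bounds we know in the literature for an arbitrary spectrum,
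even for $k=1$. Phase estimation \cite{Kitaev,AL} uses controlled evolutions and
yields one copy of a random eigenstate, without a description of it. Noisy power
methods \cite{HP} target dominant eigenvectors. Their quantum version by Chen,
Gily\'en and de Wolf \cite{CGW} estimates each matrix-vector product by
tomography, as we do, but it queries the entries of the matrix and its cost
depends on a spectral gap.

The limits of forward access are only partly understood. Several tasks lose their
$1/\eps$ scaling without $U^\dagger$ once the dimension is large enough
\cite{TW,WCC,Goldin}. Chen \cite{Chen} estimated one column of $U$ with
$O(\min\{d/\eps^2,d^{3/2}/\eps\})$ coherent calls. He conjectured that this is
optimal, the available lower bound being $\widetilde\Omega(d/\eps)$ \cite{ACGN}.
He et al.\ \cite{He} proved that this rate is optimal for a different task, the
prediction of expectation values for inputs chosen after the experiment. Their
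lower bound also holds with $U^\dagger$, whereas one column then costs only
$O(d\log d/\eps)$ calls \cite{ACGN}.

In this article we settle the single-shot problem up to constant factors, and we
give a range in which coherence cannot help. For small enough $\eps$, the numbers
of calls to $U$ are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Model & By tomography \cite{HKOT} & This work\\
\hline
Single-shot, any $k$ & $O(d^2/\eps^2)$ & $\Theta(kd/\eps^2)$\\
Coherent, $k\le\eps^2d$ & $O(d^2/\eps)$ & $\Theta(kd/\eps^2)$\\
Coherent, $k=1$ & $O(d^2/\eps)$ &
  $\widetilde\Theta(\min\{d/\eps^2,d^{3/2}/\eps\})$\\
Coherent, any $k$ & $O(d^2/\eps)$ &
  $\Omega(\min\{kd/\eps^2,\sqrt{kd^3}/\eps\})$\\
\hline
\end{tabular}
\end{center}
In the table, $\widetilde\Theta$ hides only powers of $\log(1/\eps)$. Throughout,
$d\ge2$ and all implied constants are universal.

\section{Quantum eigensolver protocol}\label{sec:protocol}

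We first describe the policy and the reward function. We then treat one
eigenvector, several eigenvectors, and registers of qubits. The agent is a single
qudit with a classical controller. Vectors written without kets are stored in the
controller and need not be normalized.

Given a tolerance $w\in(0,1)$, let $M=2^m$ be the least power of two with
$M\ge24/w$, and set
\begin{equation}
\eta=\frac1{200},\qquad v=\frac{\eta^2}{M},\qquad B=\lceil 12d/v\rceil .
\end{equation}

The global phase of $U$ cannot be measured, so we begin by fixing a reference.
Let $a=\ket0$. Pure-state tomography with single-copy measurements uses $O(d/v)$
iterations and gives, with probability at least $0.99$, a unit vector $b$ with
$|\bra bU\ket a|^2\ge1-v$ \cite[Sec.~2]{HKOT}. We call this step the
\emph{calibration}. When it succeeds, we write
\begin{equation}\label{eq:V}
\bra aU^\dagger\ket b=\gamma c,\qquad |c|=1,\qquad 1-v\le\gamma\le1,\qquad V=cU .
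\end{equation}
The unitaries $V$ and $U$ give the same residuals.

The policy has three parts.
\begin{itemize}
\item \textit{Information extraction.} Given a unit vector $x$, draw $\omega$
uniformly from $\{\pm1,\pm i\}$ and put $\chi=x+\omega a$. Prepare
$\chi/\|\chi\|$, apply $U$, and measure in a Haar-random basis. If $s$ is the
observed basis vector, record
\begin{equation}\label{eq:g}
g=\omega\|\chi\|^2\big[(d+1)\braket sb\,s-b\big].
\end{equation}
If $\chi=0$, record $g=0$. The bracket is the usual linear estimator of the
output state \cite{Guta}, applied to $b$.

\item \textit{Feedback loop.} The controller averages $B$ independent records and
calls the result $\A(x)$. For other vectors, $\A(x)=\|x\|\A(x/\|x\|)$ and
$\A(0)=0$. This vector is an estimate of $Vx$, and it determines the next probes.
Each use of $\A$ takes fresh measurements.

\item \textit{Decision process.} The controller combines successive estimates
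into a candidate eigenvector, as described in Sec.~\ref{sec:one}.
\end{itemize}

Rewards are assigned as in Ref.~\cite{ARSL}. We prepare a candidate $\phi$, apply
$U$, and count a punishment if the state is not found in $\phi$. The \emph{reward
test at tolerance $w$} repeats this $L=\lceil200d/w^2\rceil$ times, and $\phi$
passes if there are at most $Lw^2/2$ punishments. The test \emph{errs} if it
rejects a vector with $\R\le w/2$ or passes one with $\R>w$. By the Chernoff
bounds, this has probability at most
\begin{equation}\label{eq:test}
e^{-Lw^2/12}\le e^{-16d}.
\end{equation}

\subsection{Single-eigenvector case}\label{sec:one}

A candidate is produced in two stages.

\textit{Selection.} Start from a uniformly random computational basis vector $x$,
and put $\zeta_M=1$. For $n=M/2,M/4,\dots,1$, compute $y=\A^n(x)$ by $n$
successive uses of $\A$. For each of the two square roots $\zeta_n$ of
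$\zeta_{2n}$, form
\begin{equation}\label{eq:branch}
x(\zeta_n)=\tfrac12\big(x+\bar\zeta_n\,y\big).
\end{equation}
Choose a root with probability proportional to $\|x(\zeta_n)\|^2$, and replace
$x$ by $x(\zeta_n)/\|x(\zeta_n)\|$. At the end, $\zeta=\zeta_1$ is an $M$th root
of unity and $\zeta_n=\zeta^n$.

\textit{Averaging.} Starting from the selected vector $x_0=x$, compute
\begin{equation}\label{eq:avg}
x_{l+1}=\bar\zeta\,\A(x_l),\qquad z=\frac1M\sum_{l=0}^{M-1}x_l .
\end{equation}
The candidate is $\phi=z/\|z\|$. The attempt is discarded if $z=0$.

Selection imitates iterative phase estimation \cite{Kitaev,GN} on a stored
vector, and Eq.~\eqref{eq:avg} is iterate averaging in the manner of Polyak and
Juditsky \cite{PJ}. A candidate costs at most $2MB=O(d/w^2)$ iterations. The cost
is this low because each product $Vx$ is estimated only to accuracy of order
$\sqrt w$. The errors are almost unbiased, and averaging reduces their effect on
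the residual to order $w$. Estimating every product to accuracy $w$ would cost of
order $d/w^3$.

For $k=1$ we take $w=\eps$, generate up to 30 candidates, and return the first
that passes the reward test. After calibration, the controller stores only a
constant number of vectors and counters, and the current measurement setting.

\subsection{Multi-eigenvector case}\label{sec:many}

Let $k\ge2$ and $h=2\cdot10^4k$. If $h>d/4$, we estimate $U$ by tomography and
diagonalize the estimate. Otherwise we set $w=\eps/400$ and proceed as follows.
\begin{enumerate}
\item Generate up to $20h$ candidates. Store a candidate if it passes the test at
tolerance $w$ and lies at distance at least $1/5$ from the span of those already
stored. Stop when $h$ vectors are stored.
\item Choose $2k$ stored vectors such that the matrix $Z$ with these columns
satisfies $Z^\dagger Z\ge10^{-4}I$.
\item Form the symmetric (L\"owdin) orthonormalization
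$\Phi=Z(Z^\dagger Z)^{-1/2}$. Test its columns at tolerance $\eps$, and return
$k$ that pass.
\end{enumerate}
We orthonormalize only once, at the end, so that errors do not accumulate from
one eigenvector to the next.

\subsection{Multiqubit case}

A register of qubits is treated as one qudit. The analysis of Eq.~\eqref{eq:g}
uses only second moments of the random basis. After calibration, that basis may
therefore be generated by any unitary 2-design, such as a random Clifford
circuit.

\section{Analytical results}

\subsection{Single-shot case}

\begin{theorem}\label{th:upper}
Let $1\le k\le d$ and $0<\eps<1$. For every unitary $U$ on $\C^d$, the protocol of
Sec.~\ref{sec:protocol} uses $O(kd/\eps^2)$ iterations. With probability at least
$0.9$, it returns $k$ orthonormal $\eps$-eigenvectors.
\end{theorem}

The proof rests on the following property of one candidate, which is derived in
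Appendix~\ref{app:A}.

\begin{lemma}\label{lem:cand}
Suppose that the calibration succeeded. Let $P$ be a fixed orthogonal projector
of rank at least $3d/4$. With probability at least $1/10$, a candidate satisfies
both $\R(\phi)\le12/M\le w/2$ and $\|P\phi\|\ge1/5$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For $k=1$, take $P=I$ in Lemma~\ref{lem:cand}. The failure probability is at most
$0.01+0.9^{30}+30e^{-32}<0.1$.

If $k\ge2$ and $h>d/4$, then $d^2=O(kd)$. By Ref.~\cite[Sec.~2]{HKOT},
$O(d^2/\eps^2)$ single shots give, with probability $0.9$, a unitary within
operator-norm distance $\eps$ of $U$ up to a phase. Its eigenvectors are
$\eps$-eigenvectors of $U$.

Now let $h\le d/4$. There are $O(k)$ candidates and tests, each of cost
$O(d/\eps^2)$. Condition on the past, and apply Lemma~\ref{lem:cand} with $P$ the
projector onto the orthogonal complement of the stored vectors. By the Chernoff
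bound, fewer than $h$ successes in $20h$ attempts have probability at most
$e^{-h/4}$. There are at most $6d$ tests. Hence, except with probability
$0.01+e^{-h/4}+6de^{-16d}<0.1$, step 1 stores $h$ vectors and no test errs. We
show that the protocol then succeeds.

\emph{Step 2.} The Gram matrix $G$ of the stored vectors has $\tr G=h$ and
$\det G\ge25^{-h}$. The arithmetic-geometric mean (AM-GM) inequality gives
$\det(I+G)\le2^h$, so $\det(I+G^{-1})\le50^h$. Define the real symmetric matrix
\[
G'=\big(I+G^{-1}+\overline{G^{-1}}\big)^{-1},
\]
which satisfies $0<G'\le I$ and $G'\le G$. For $X,Y\ge0$ we have
$\det(I+X+Y)\le\det(I+X)\det(I+Y)$. Thus $\det G'\ge2500^{-h}$, and AM-GM gives
$\tr G'\ge h/2500$.

We use the restricted invertibility theorem of Spielman and Srivastava \cite{SS},
with its parameter equal to $1/2$. It states that a real positive semidefinite
$h\times h$ matrix $G'$ has a principal submatrix of size at least
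$\lfloor\tr G'/(4\|G'\|)\rfloor$ whose eigenvalues are at least $\tr G'/(4h)$.
The submatrix can be found in polynomial time. Here the size is at least $2k$ and
the eigenvalues are at least $10^{-4}$. Since $G\ge G'$, step 2 can be carried
out.

\emph{Step 3.} Each column $\phi$ of $Z$ admits a phase $\lambda$ with
$\|U\phi-\lambda\phi\|^2=2-2|\bra\phi U\ket\phi|\le2w^2$. Collect these phases in
a diagonal unitary $\Lambda$, so that $\|UZ\Lambda^\dagger-Z\|_F^2\le4kw^2$.

The nearest-point map onto the convex set $\{X:\|X\|\le1/100\}$, in Frobenius
norm, truncates singular values at $1/100$. It sends $Z$ to $\Phi/100$ and
$UZ\Lambda^\dagger$ to $U\Phi\Lambda^\dagger/100$. Nearest-point maps onto convex
sets do not increase distances. The columns $\Phi_j$ therefore satisfy
\[
\sum_{j=1}^{2k}\R(\Phi_j)^2\le\|U\Phi\Lambda^\dagger-\Phi\|_F^2
\le4\cdot10^4kw^2=\frac{k\eps^2}4 .
\]
At least $k$ columns have $\R\le\eps/2$, and these pass the final test. Every
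column that passes has $\R\le\eps$.
\end{proof}

No other feedback rule improves this scaling, even if the eigenvalues are known.

\begin{theorem}\label{th:single}
Let $\lambda_\pm$ be phases with $|\lambda_+-\lambda_-|=\Delta$, let
$0<\eps\le\Delta/1000$, and let $1\le k\le d$. Suppose that a single-shot protocol
returns $k$ orthonormal $\eps$-eigenvectors with probability at least $2/3$ for
every unitary on $\C^d$ with spectrum $\{\lambda_+,\lambda_-\}$. Then it uses
$\Omega(kd/\eps^2)$ iterations. This holds for adaptive protocols with ancillas
and arbitrary measurements within each iteration.
\end{theorem}

The proof is in Appendix~\ref{app:B}.

These results can also be expressed through the fidelity, which is the figure of
merit in Ref.~\cite{ARSL}. Suppose that the distinct eigenvalues $\lambda_i$ of
$U$ are at least $\Delta$ apart. Let $F_i$ be the squared norm of the projection
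of $\phi$ onto the $i$th eigenspace, and let $F=\max_iF_i$. Then
\begin{equation}\label{eq:fid}
\R(\phi)^2=\frac12\sum_{i,j}F_iF_j|\lambda_i-\lambda_j|^2
\ge\frac{\Delta^2}{2}(1-F).
\end{equation}
For the spectrum in Theorem~\ref{th:single}, $\R^2=\Delta^2F(1-F)$. Consequently,
for $\delta\le10^{-6}$, obtaining $k$ orthonormal vectors with $F\ge1-\delta$
takes
\begin{equation}
N=\Theta\!\left(\frac{kd}{\Delta^2\delta}\right)
\end{equation}
iterations in the worst case over such unitaries. The eigenspaces of $U$ are
those of $\hat{\mathcal O}_E$ whenever the spectrum of $\tau\hat{\mathcal O}_E$
has width less than $2\pi$.

\subsection{Coherent case}

We now replace the feedback loop by an unrestricted quantum computer. The next
theorem bounds an easier task, which is to predict the action of $U$ on $k$
orthonormal inputs of the algorithm's own choice.

\begin{theorem}\label{th:coh}
Let $1\le k\le d/2$ and $0<\eps\le1/10$. Consider an algorithm that makes
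\[
n\le\frac1{200}\min\left\{\frac{kd}{\eps^2},\frac{\sqrt{kd^3}}{\eps}\right\}
\]
calls to $U$ or controlled-$U$, and outputs two orthonormal families
$x_1,\dots,x_k$ and $y_1,\dots,y_k$. For Haar-random $U$,
\[
\Pr\big[\,|\bra{y_j}U\ket{x_j}|^2\ge1-\eps^2\text{ for all }j\,\big]
\le2^{-k(d-k)} .
\]
\end{theorem}

The proof is in Appendix~\ref{app:C}. Taking $y_j=x_j$, we see that $k$
orthonormal $\eps$-eigenvectors require
$\Omega(\min\{kd/\eps^2,\sqrt{kd^3}/\eps\})$ calls. For $k>d/2$ this follows by
keeping $\lfloor d/2\rfloor$ of the vectors. When $k\le\eps^2d$, the minimum
equals $kd/\eps^2$, so Theorem~\ref{th:upper} is optimal among all coherent
algorithms. Taking instead $k=1$ and a prescribed $x_1$, we obtain the lower
bound for state estimation conjectured in Ref.~\cite{Chen}.

For one eigenvector, the other term of the minimum is also nearly attained.

\begin{theorem}\label{th:cohup}
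For every $U$ and $0<\eps<1$, a coherent algorithm finds an $\eps$-eigenvector
with probability at least $2/3$ using $O(d^{3/2}\eps^{-1}\log^4(2/\eps))$
uncontrolled calls.
\end{theorem}

The proof, in Appendix~\ref{app:D}, combines our protocol with Chen's estimator.

\section{Conclusions}

We have shown that $\Theta(kd/\eps^2)$ single-shot iterations are necessary and
sufficient to learn $k$ approximate eigenvectors of an unknown unitary. The
protocol works for every spectrum. Like that of Ref.~\cite{ARSL}, it uses one
qudit, one call and one measurement per iteration. Its one additional quantum
requirement is a measurement basis that need not contain the prepared state. For
$k\le\eps^2d$, coherent processing of forward calls saves at most a constant
factor.

These results concern scaling. Our constants are large, and we claim no practical
advantage over the heuristic protocols for one or two qubits. The protocol does
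not let the user prescribe which eigenvectors are found. For $k$ proportional to
$d$, the upper bound is that of tomography, and the new statement is that it
cannot be improved. It remains open to remove the logarithms from
Theorem~\ref{th:cohup}, and to match Theorem~\ref{th:coh} when
$\max\{1,\eps^2d\}\ll k\ll d$.

\appendix

\section{Accuracy of one candidate}\label{app:A}

Here we prove Lemma~\ref{lem:cand}.

\textit{One record.} If a state $\rho$ is measured in a Haar-random basis, the
observed vector satisfies $\E\,ss^\dagger=(\rho+I)/(d+1)$. Hence
$\hat\rho=(d+1)ss^\dagger-I$ has mean $\rho$, and
\[
\E\|\hat\rho b\|^2=(d^2-1)\,\E|\braket sb|^2+1\le2d .
\]
For a unit vector $x$ we have $\E[\omega\chi\chi^\dagger]=xa^\dagger$ and
$\E\|\chi\|^4=4+2|\braket xa|^2\le6$. By Eqs.~\eqref{eq:V} and \eqref{eq:g},
$\E g=Uxa^\dagger U^\dagger b=\gamma Vx$ and $\E\|g\|^2\le12d$. Thus, for every
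$x$,
\begin{equation}\label{eq:oracle}
\E\,\A(x)=\gamma Vx,\qquad \E\|\A(x)-\gamma Vx\|^2\le v\|x\|^2 .
\end{equation}

\textit{Successive products.} Fix a phase $\zeta$ and a unit vector $x_0$. Put
$T=\bar\zeta V$, $x_{l+1}=\bar\zeta\A(x_l)$ and $e_l=x_{l+1}-Tx_l$. We claim that,
for $n\le M$ and fixed matrices $C_l$ with $\|C_l\|\le1$,
\begin{equation}\label{eq:noise}
\E\Big\|\sum_{l<n}C_le_l\Big\|^2\le4nv .
\end{equation}
Indeed, Eq.~\eqref{eq:oracle} gives $\E\|x_l\|^2\le(1+v)^l\le e^{\eta^2}$ for
$l\le M$. Write $e_l=\xi_l-(1-\gamma)Tx_l$, where $\xi_l$ has mean zero given the
past. The vectors $C_l\xi_l$ are uncorrelated, so their sum has root mean square
at most $e^{\eta^2/2}\sqrt{nv}$. The sum of the remaining terms has root mean
square at most $e^{\eta^2/2}nv\le\eta e^{\eta^2/2}\sqrt{nv}$. This proves
Eq.~\eqref{eq:noise}. Since
\begin{equation}\label{eq:orbit}
x_n=T^nx_0+\sum_{l<n}T^{n-1-l}e_l ,
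\end{equation}
we obtain in particular $\E\|\A^n(x)-V^nx\|\le2\sqrt{nv}$ for unit $x$.

\textit{Selection.} If $y$ were exactly $V^nx$, step $n$ would be a quantum
measurement with Kraus operators $(I+\bar\zeta_nV^n)/2$. The whole stage would
have Kraus operators
\[
K_\zeta=\prod_{n=1,2,4,\dots,M/2}\frac{I+(\bar\zeta V)^n}2
=\frac1M\sum_{l=0}^{M-1}(\bar\zeta V)^l,\qquad \zeta^M=1 .
\]
We compare the actual and ideal processes through the density matrices
$\sigma_n=\E[\ket{\zeta_n}\bra{\zeta_n}\otimes xx^\dagger]$, where $x$ is the
vector after step $n$ and the first register holds a classical label. Initially,
$\sigma_M=\ket1\bra1\otimes I/d$.

Fix the incoming $x$ and $\zeta_{2n}$, and fix $y$. The step is equivalent to
normalizing $\Psi=\sum_{\zeta_n}\ket{\zeta_n}\otimes x(\zeta_n)$ and measuring
its first register. The ideal version of $\Psi$ is a unit vector at distance
$\|y-V^nx\|/\sqrt2$ from $\Psi$. The trace distance between the two pure states
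is the sine of the angle between them, so it is at most this distance. After
averaging, $\sigma_n$ is within trace distance $\sqrt{2nv}$ of the ideal step
applied to $\sigma_{2n}$. The ideal steps are quantum channels and do not
increase trace distance. Therefore
\begin{equation}\label{eq:td}
\frac12\Big\|\sigma_1-\sum_\zeta\ket\zeta\bra\zeta\otimes
\frac{K_\zeta K_\zeta^\dagger}d\Big\|_1
\le\sum_n\sqrt{2nv}\le\frac{\eta}{1-2^{-1/2}}<4\eta .
\end{equation}

Let $u$ be an eigenvalue of $V$, and let $K_\zeta(u)$ be the corresponding
eigenvalue of $K_\zeta$. Using $\zeta^M=1$, we have
\[
|K_\zeta(u)|^2=\frac1M\sum_{l=0}^{M-1}
\Big[1-\frac lM+\frac lM\,u^{-M}\Big]u^l\bar\zeta^{\,l}.
\]
Parseval's identity gives
\[
\sum_\zeta|K_\zeta(u)|^4\ge\frac1M\sum_{l=0}^{M-1}\Big(1-\frac{2l}M\Big)^2
=\frac13+\frac2{3M^2}.
\]
Hence $\sum_\zeta K_\zeta^2(K_\zeta^\dagger)^2\ge I/3$.

For the selected pair $(\zeta,x)$, put $Y=\|PK_\zeta x\|^2\in[0,1]$. Its mean is
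the expectation in $\sigma_1$ of
$\sum_\zeta\ket\zeta\bra\zeta\otimes K_\zeta^\dagger PK_\zeta$, an observable
between $0$ and $I$. By Eq.~\eqref{eq:td},
$\E Y\ge\tr P/(3d)-4\eta\ge0.23$. It follows that
\begin{equation}\label{eq:good}
\Pr\big[\|PK_\zeta x\|\ge1/3\big]\ge\E Y-1/9>0.118 .
\end{equation}

\textit{Averaging.} Condition on $(\zeta,x)$. Summing Eq.~\eqref{eq:orbit} gives
\[
z=K_\zeta x+\sum_{l<M-1}C_le_l,\qquad C_l=\frac1M\sum_{j=0}^{M-2-l}T^j .
\]
Multiplying by $M(I-T)$, we find
\[
M(I-T)z=(I-T^M)x+\sum_{l<M-1}(I-T^{M-1-l})e_l .
\]
By Eq.~\eqref{eq:noise}, the two error sums have second moments at most $4\eta^2$
and $16\eta^2$. By Markov's inequality, their norms are at most $1/12$ and $1$,
except with probability $576\eta^2+16\eta^2<0.015$. Together with
Eq.~\eqref{eq:good}, this shows that, with probability above $1/10$,
\[
\|Pz\|\ge\frac14,\qquad \|z\|\le\frac{13}{12},\qquad \|(I-T)z\|\le\frac3M .
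\]
Then $\R(\phi)\le12/M$ and $\|P\phi\|\ge3/13>1/5$. \qed

\section{Lower bound for single-shot protocols}\label{app:B}

Here we prove Theorem~\ref{th:single}. We bound mutual information by Fisher
information through a logarithmic Sobolev inequality. This method appears in Aras
et al.\ \cite{ALPC} and has been used for state and channel tomography
\cite{KLMR,CO}. Our hard instances must exclude every choice of $k$ eigenvectors,
since the protocol is free to make that choice.

\textit{Hard instances.} Let $p=\lceil d/2\rceil$, $q=\lfloor d/2\rfloor$ and
$t=100\eps/\Delta\le1/10$. Write $\C^d=\C^p\oplus\C^q$, and let $J:\C^p\to\C^q$
keep the first $q$ coordinates. For Haar-random $W\in U(p)$, let $\Pi_W$ project
onto the graph $\{(x,tJWx):x\in\C^p\}$. Define
\[
U_W=\lambda_+\Pi_W+\lambda_-(I-\Pi_W).
\]
Let $Y$ be the transcript of $N$ iterations, with distribution $p_W(Y)$. We write
sums over outcomes, to be read as integrals for continuous outcomes.

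\textit{Information gained.} Let $P_0$ project onto $\C^p\oplus0$, and put
$E=(\lambda_+-\lambda_-)(\Pi_W-P_0)$. The principal angles between the graph and
$\C^p\oplus0$ are at most $\arctan t$, so $\|E\|\le\Delta t=100\eps$.

Let $G$ run over a Hilbert-Schmidt orthonormal basis of Hermitian $p\times p$
matrices, so that $\sum_GG^2=pI$. Put $\hat G=G\oplus0$. We have
$\Pi_W=(W\oplus I)^\dagger\Pi_I(W\oplus I)$, and $\hat G$ commutes with $P_0$.
The derivative along $We^{i\theta G}$ is therefore $\partial_GU_W=i[E,\hat G]$.

In one iteration, with purified input $\psi$ and measurement operators $M_y$, the
outcome probabilities satisfy $\sqrt{p_W(y)}=\|M_yU_W\psi\|$. Hence
\[
\sum_y\big|\nabla\sqrt{p_W(y)}\big|^2\le\sum_G\|[E,\hat G]\psi\|^2
\le2\sum_G\big(\|E\hat G\psi\|^2+\|\hat GE\psi\|^2\big)\le4p\|E\|^2 .
\]
The left side is one quarter of the trace of the Fisher information. Conditional
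scores have mean zero, so the Fisher information of the transcript is the sum of
the expected conditional ones. Thus
$\sum_Y|\nabla\sqrt{p_W(Y)}|^2\le4Np(100\eps)^2$ for almost every $W$.

For Haar measure on $U(p)$ with the Hilbert-Schmidt metric, every Lipschitz
function $f$ satisfies \cite{MM}
\[
\E[f^2\ln f^2]-\E f^2\,\ln\E f^2\le\frac{12}p\,\E|\nabla f|^2 .
\]
Taking $f=\sqrt{p_W(Y)}$ and summing over $Y$, we obtain
\begin{equation}\label{eq:MI}
I(W;Y)\le48\cdot10^4N\eps^2 .
\end{equation}

\textit{Success of a fixed answer.} Fix orthonormal vectors $\phi_j=(x_j,y_j)$,
$j\le k$. We claim that they are all $\eps$-eigenvectors of $U_W$ with
probability at most
\begin{equation}\label{eq:beta}
\beta=30^{-\max\{1,kd/16\}} .
\end{equation}
We may assume that this probability is positive. By Eq.~\eqref{eq:fid}, an
$\eps$-eigenvector $(x,y)$ is within distance $\sqrt2\,t/100$ of the graph or of
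its orthogonal complement $\{(-tW^\dagger J^\dagger y,y)\}$. In the two cases we
have, respectively,
\begin{equation}\label{eq:types}
\|JWx-y/t\|\le\tfrac1{60}\qquad\text{or}\qquad
\|W^\dagger J^\dagger y+x/t\|\le\tfrac1{60}.
\end{equation}
The first forces $\|y\|\le0.11$ and the second forces $\|x\|\le0.11$. The vector
itself therefore determines which case applies. At least $k/2$ of the $\phi_j$
belong to one case. We treat the first. For the second, multiply by $J$ and
replace $W$ and $x_j$ by $W^\dagger$ and $J^\dagger y_j$.

These vectors satisfy $\|x_j\|^2\ge0.98$ and $\sum_jx_jx_j^\dagger\le I$. If $Q$
is a projector of rank less than $k/4$, then $\sum_j\|Qx_j\|^2<k/4$. Some $x_j$
then has $\|Qx_j\|^2<1/2$, and so $\|(I-Q)x_j\|\ge1/2$. We can thus choose
$l=\lceil k/4\rceil$ of them, relabelled $x_1,\dots,x_l$, each at distance at
least $1/2$ from the span of its predecessors.

Condition on $Wx_1,\dots,Wx_{j-1}$. Then $Wx_j$ is a fixed vector plus
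$\alpha u$, where $\alpha\ge1/2$ and $u$ is uniform on the unit sphere of a
subspace $S$ of dimension $p-j+1$. Equation~\eqref{eq:types} confines $Ju$ to a
ball of radius $1/30$. If $p=1$, then $u$ is a uniform phase and this has
probability below $1/30$. Since $kd\le4$ in that case, Eq.~\eqref{eq:beta}
follows.

If $p\ge2$, choose a subspace $S'$ of dimension $p-j$ contained in both $S$ and
the range of $J^\dagger$. It has real codimension two in $S$, so the projection
of $u$ onto $S'$ is uniform in the unit ball of $S'$. This projection is also
confined to a ball of radius $1/30$. The conditional probability is thus at most
$30^{-2(p-j)}$. Since $l\le(p+1)/2$,
\[
\sum_{j=1}^l2(p-j)=l(2p-l-1)\ge\frac{3lp}4\ge\max\Big\{1,\frac{kd}{16}\Big\},
\]
which proves Eq.~\eqref{eq:beta}.

Fano's inequality now gives $I(W;Y)\ge\frac23\ln(1/\beta)-\ln2\ge kd/16$. With
Eq.~\eqref{eq:MI}, we conclude that $N=\Omega(kd/\eps^2)$. \qed

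\section{Lower bound for coherent algorithms}\label{app:C}

Here we prove Theorem~\ref{th:coh}. We use the polynomial method \cite{BBCMW} and
a dimension count, a combination also used in Ref.~\cite{He}. The additional step
is to count within each symmetry type of the columns that the algorithm does not
have to predict.

Let $\mathcal P_n$ be the space of polynomials of degree at most $n$ in the
entries of $U$, without complex conjugates. We give it the norm of $L^2(U(d))$
with Haar probability measure. The amplitudes of an algorithm with $n$ forward
calls belong to $\mathcal P_n$. The probability, or probability density, of each
output is thus a sum of terms $|f(U)|^2$ with $f\in\mathcal P_n$. Let
$S\subset U(d)$ be the set on which that output is correct, and put $q=d-k$. We
will show that
\begin{equation}\label{eq:conc}
\int_S|f|^2\,dU\le2^{-kq}\,\|f\|^2\qquad\text{for all }f\in\mathcal P_n .
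\end{equation}
Summing over terms and outputs then proves the theorem. The space $\mathcal P_n$
is invariant under left and right translations, so we may assume that
\[
S=\{U:|U_{jj}|^2\ge1-\eps^2\text{ for }j\le k\}.
\]

\textit{Volume of $S$.} Given the earlier columns, column $j$ is uniform on the
unit sphere of a subspace of dimension $d-j+1$. Its squared overlap with a fixed
unit vector is at least $1-\eps^2$ with probability at most $\eps^{2(d-j)}$.
Therefore the measure of $S$ satisfies
\begin{equation}\label{eq:vol}
|S|\le\prod_{j=1}^k\eps^{2(d-j)}=\eps^{k(d-1)+kq}.
\end{equation}

\textit{Symmetry types.} The set $S$ is invariant under right multiplication by
$H=U(1)^k\times U(q)$. Different $H$-isotypic components of $\mathcal P_n$ are
thus orthogonal both in $L^2(S)$ and in $L^2(U(d))$. It suffices to prove
Eq.~\eqref{eq:conc} within one component.

Let $V^{(j)}_\mu$ denote the irreducible representation of $U(j)$ labelled by the
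partition $\mu$. By the Cauchy decomposition \cite{GW}, the polynomials on
$d\times q$ matrices form $\bigoplus_\mu(V_\mu^{(d)})^*\otimes V_\mu^{(q)}$. Here
$\mu$ has at most $q$ rows and its summand has degree $|\mu|$. An isotypic
component is therefore specified by $\mu$ and by the degrees $m_1,\dots,m_k$ in
the first $k$ columns, with $|\mu|+\sum_jm_j\le n$. It consists of $D$ copies of
an irreducible representation $\pi$ of $H$ of dimension $r$, where
\[
r=\dim V_\mu^{(q)},\qquad
D=\dim V_\mu^{(d)}\prod_{j=1}^k\binom{m_j+d-1}{d-1}.
\]

Arrange an orthonormal basis of the component as a $D\times r$ matrix $F(U)$
such that $F(Uh)=F(U)\pi(h)$ for $h\in H$. Left translations are unitary and
commute with the action of $H$. By Schur's lemma, $F(gU)=L(g)F(U)$ for a unitary
matrix $L(g)$. Hence $F(U)^\dagger F(U)$ does not depend on $U$, and integration
shows that it equals $D\,I_r$.

Every $f$ in the component has the form $f=\tr(CF)$, with $\|f\|=\|C\|_F$. Schur
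orthogonality on $H$ gives, for every $U$,
\[
\int_H|f(Uh)|^2\,dh=\frac{\|CF(U)\|_F^2}r\le\frac Dr\,\|f\|^2 .
\]
Integrating over $S$ and using its invariance, we obtain
\begin{equation}\label{eq:kernel}
\int_S|f|^2\,dU\le|S|\,\frac Dr\,\|f\|^2 .
\end{equation}

\textit{Dimension count.} Weyl's dimension formula and AM-GM give
\[
\frac{\dim V_\mu^{(d)}}{\dim V_\mu^{(q)}}
=\prod_{j=q+1}^d\prod_{i=1}^q\frac{\mu_i+j-i}{j-i}
\le\bigg[\prod_{i=1}^q\frac{\mu_i+q+1-i}{q+1-i}\bigg]^k
\le\bigg[\frac{(q+n/q)^q}{q!}\bigg]^k .
\]
The last expression is at most $[e(1+n/q^2)]^{kq}$. Likewise,
$\binom{m+d-1}{d-1}\le[e(1+m/(d-1))]^{d-1}$ and AM-GM give
\[
\prod_{j=1}^k\binom{m_j+d-1}{d-1}
\le\Big[e\Big(1+\frac n{k(d-1)}\Big)\Big]^{k(d-1)} .
\]
Both $q$ and $d-1$ are at least $d/2$. With Eq.~\eqref{eq:vol}, this yields
\[
|S|\,\frac Dr\le\big[(\alpha_1\alpha_2)^q\,\alpha_1^{\,k-1}\big]^k,\qquad
\alpha_1=e\eps\Big(1+\frac{2n}{kd}\Big),\qquad
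\alpha_2=e\eps\Big(1+\frac{4n}{d^2}\Big).
\]
The hypotheses on $n$, $k$ and $\eps$ imply
\[
\alpha_1\alpha_2=e^2\Big(\eps^2+\frac{2n\eps^2}{kd}+\frac{4n\eps^2}{d^2}
+\frac{8n^2\eps^2}{kd^3}\Big)\le0.0302\,e^2<\frac14 .
\]
They also imply $\alpha_1\le e(0.1+0.01\sqrt{d/k})\le\sqrt{d/k}$, so
$\alpha_1^{k-1}\le(1+q/k)^{k/2}\le e^{q/2}$. Thus
$|S|D/r\le(\sqrt e/4)^{kq}\le2^{-kq}$, and Eq.~\eqref{eq:kernel} proves
Eq.~\eqref{eq:conc}. \qed

\section{Coherent version of the protocol}\label{app:D}

Here we prove Theorem~\ref{th:cohup}. Take $w=\eps$, and define $M=2^m$ and
$\eta$ as in Sec.~\ref{sec:protocol}. For unit vectors we use the spherical
metric $\angle(x,y)=\arccos\operatorname{Re}\braket xy\ge\|x-y\|$.

\textit{Products with a common phase.} Given an unknown unitary $X$ and a known
unit vector $x$, Chen's protocol \cite{Chen} estimates $Xx$ to trace distance
$\kappa$, with probability $2/3$, using $O(d^{3/2}/\kappa)$ calls to $X$. A
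candidate will use $O(m)$ such estimates. We repeat each one $O(\log m)$ times
and keep a result close to a majority of the others. The probability that any
estimate fails is then below $10^{-3}$. In the analysis we replace failed
estimates by accurate ones, which changes probabilities by at most $10^{-3}$.

Let $u_1,u_2$ be an orthonormal basis of a plane containing $a$ and $x$. Estimate
$Xu_1$, $Xu_2$ and $X(u_1+u_2)/\sqrt2$ to a small constant multiple of $\kappa$.
Choose the phases of the first two estimates so that their overlaps with the
third are positive. By linearity, we obtain unit vectors $a'$ and $x'$ within
angle $\kappa$ of $cXa$ and $cXx$, for one unknown phase $c$.

Suppose that we also know a unit vector $b$ with $\angle(b,Xa)\le\beta$, where
$\beta+\kappa<\pi/2$. Multiply $a'$ and $x'$ by a common phase, absorbed into
$c$, so that $\braket b{a'}>0$. Then
$|\arg c|\le\angle(b,\bar ca')\le\beta+\kappa$. Hence
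\begin{equation}\label{eq:ref}
\angle(x',Xx)\le\beta+2\kappa .
\end{equation}

\textit{Calibration.} Put $\kappa_j=2^j\eta/(3m^2M)$. Let $b_0$ estimate $Ua$, and
let $V$ be a phase multiple of $U$ with $\angle(b_0,Va)\le\kappa_0$. We compute
products with $X=V^{2^j}$ at accuracy $\kappa_j$, using a reference $b_j$. The
next reference $b_{j+1}$ is the resulting estimate of $V^{2^j}b_j$. By
Eq.~\eqref{eq:ref}, the angles $\beta_j=\angle(b_j,V^{2^j}a)$ satisfy
$\beta_{j+1}\le2\beta_j+2\kappa_j$. Therefore $\beta_j\le(j+1)\kappa_j$.

For $n=2^j<M$ and any $x$, we can now compute $y$ with
\begin{equation}\label{eq:prod}
\|y\|=\|x\|,\qquad
\|y-V^nx\|\le(j+3)\kappa_j\|x\|\le\frac{\eta n}{mM}\,\|x\| .
\end{equation}
Each such product costs
$O(2^jd^{3/2}\kappa_j^{-1}\log m)=O(d^{3/2}Mm^2\log m)$ calls to $U$.

\textit{Candidate.} Run the selection stage with these products. The errors in
Eq.~\eqref{eq:prod} sum to at most $\eta$, so Eqs.~\eqref{eq:td} and
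\eqref{eq:good} still hold, with $P=I$.

In place of the averaging stage, perform $x\leftarrow(x+\bar\zeta^{\,n}y)/2$ for
$n=M/2,M/4,\dots,1$, without normalizing. Here $y$ is a fresh estimate of $V^nx$.
The norms remain at most one, so step $n$ adds an error $e_n$ of norm at most
$\eta n/(2mM)$. With $T=\bar\zeta V$ and $x$ the selected vector, the result is
\[
z=K_\zeta x+\sum_n\Big(\frac1n\sum_{l<n}T^l\Big)e_n .
\]
It follows that $\|z-K_\zeta x\|\le\eta$ and
\[
\|(I-T)z\|\le\frac2M+\sum_n\frac2n\|e_n\|\le\frac3M .
\]
By Eq.~\eqref{eq:good}, with probability at least $1/10$ we have $\|z\|\ge1/4$.
Then $\phi=z/\|z\|$ satisfies $\R(\phi)\le12/M\le\eps/2$.

Finally, $\R(\phi)$ is the trace distance between $\phi$ and $U\phi$. We estimate
$U\phi$ to trace distance $\eps/4$, with failure probability $10^{-3}$, and accept
$\phi$ if the estimated residual is at most $3\eps/4$. Thirty independent
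attempts succeed with probability at least $1-0.9^{30}-0.03>2/3$. Each uses
$O(m)$ products, so the total number of calls is
$O(d^{3/2}Mm^3\log m)=O(d^{3/2}\eps^{-1}\log^4(2/\eps))$. \qed

\end{document}
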